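\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bF}{\mathbb{F}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Agr}{Agr}
\DeclareMathOperator{\Inact}{Inact}
\DeclareMathOperator{\Row}{Row}

\title{Tournament Codes of Quasipolynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Tang--Golomb--Graham \cite{TGG} related comma-free codes of even length to \emph{tournament codes}, which are sets of words over $\{0,1,*\}$ in which any two words are comparable in exactly one direction. Let $t(k)$ be the largest size of a tournament code of length $k$. It has been known since the 1980s that $t(k)$ lies between $ck^{3/2}$ and $k^{C\log k}$, which leaves open whether $t(k)$ grows polynomially.

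  We show that it does not. An explicit construction using polynomials over a finite field gives $t(k) \geq k^{c\log k/\log\log k}$, so the upper bound is sharp up to a factor of order $\log\log k$ in the exponent. Consequently, the least Boolean rank of an $N \times N$ tournament matrix is $\exp((\log N)^{1/2+o(1)})$, where the earlier construction gave $O(N^{2/3})$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Golomb, Gordon, and Welch \cite{GGW} observed in 1958 that a comma-free code contains at most one word from each primitive necklace. Eastman \cite{Eastman} showed that every primitive necklace can be represented when the word length is odd. When the length is even this fails over large alphabets, and Jiggs \cite{Jiggs} found an obstruction among the words with just two non-zero letters. Tang, Golomb, and Graham \cite{TGG} sharpened this obstruction by reducing it to an extremal problem about words over $\{0,1,*\}$. That problem has since been studied in its own right; see the surveys of van Lint \cite{vanLint} and Levenshtein \cite{Levenshtein}.

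\begin{defn}
  \label{def:code}
  For $x, y \in \{0,1,*\}^k$, write $x \to y$ if $x_r = 0$ and $y_r = 1$ for some $r$. A \emph{tournament code} of length $k$ is a set $\mathcal{C} \subset \{0,1,*\}^k$ such that, for any distinct $x, y \in \mathcal{C}$, exactly one of $x \to y$ and $y \to x$ holds. Let $t(k)$ be the largest size of a tournament code of length $k$.
\end{defn}

\begin{ex}
  The words $01{*}$, $1{*}0$, ${*}01$ form a tournament code, with
  \[ 01{*} \to 1{*}0 \to {*}01 \to 01{*}. \]
  The $k+1$ words $1^i0^{k-i}$ form a tournament code on which $\to$ is transitive.
\end{ex}

The problem is to determine how fast $t(k)$ grows. The best earlier estimates that we know of are the following. The lower bound is due to Collins, Shor, and Stembridge, and the upper bound to Tang, Golomb, and Graham. Logarithms are natural unless a base is shown.

\begin{thm}[\cite{CSS,TGG}]
  \label{thm:known}
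  There are constants $c, C > 0$ such that, for all $k \geq 2$,
  \[ c\,k^{3/2} \leq t(k) \leq k^{C\log k}. \]
\end{thm}

Theorem~\ref{thm:known} does not decide whether $t(k)$ is bounded by a polynomial. We prove that it is not, and that the upper bound is nearly the truth.

\begin{thm}
  \label{thm:main}
  As $k \to \infty$,
  \[ \log t(k) \geq \left(\frac{1}{28} - o(1)\right)\frac{(\log k)^2}{\log\log k}. \]
  In particular, $t(k)$ grows faster than every polynomial, and
  \[ t(k) = \exp\left((\log k)^{2 - o(1)}\right). \]
\end{thm}

\noindent We have not optimized the constant $1/28$. A factor of order $\log\log k$ still separates the two bounds on $\log t(k)$; see Problem~\ref{prob:gap}. Theorem~\ref{thm:main} comes from an explicit family of codes.

\begin{thm}
  \label{thm:explicit}
  Let $m$ and $d$ be positive integers and let $q \geq md$ be a prime power. There is a tournament code with $q^{md}$ words and length at most
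  \[ d\,m^d\,q^{m+3d-2}. \]
\end{thm}

Theorem~\ref{thm:main} may also be stated for matrices. The \emph{Boolean rank} of a $0,1$-matrix is the least number of all-ones submatrices needed to cover its ones. Let $b(N)$ be the least Boolean rank of the adjacency matrix of a tournament on $N$ vertices. Such a matrix always has real rank at least $N-1$ (see \cite{deCaen}), and the lower bound in Theorem~\ref{thm:known} gives $b(N) = O(N^{2/3})$.

\begin{cor}
  \label{cor:rank}
  For all sufficiently large $N$,
  \[ \exp\left(\tfrac{4}{5}\sqrt{\log N}\right) \leq b(N) \leq \exp\left(4\sqrt{\log N \log\log N}\right). \]
\end{cor}

Returning to comma-free codes, we find that the words used in \cite{Jiggs,TGG} give no obstruction on their own until the alphabet has superpolynomial size.

\begin{cor}
  \label{cor:commafree}
  There is a constant $c > 0$ with the following property. For all large $k$ and every alphabet $\{0\} \sqcup V$ with $|V| \leq k^{c\log k/\log\log k}$, some comma-free code of length $2k$ contains a rotation of $u\,0^{k-1}\,v\,0^{k-1}$ for all distinct $u, v \in V$.
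\end{cor}

The upper bound in Theorem~\ref{thm:known} follows from a halving argument, much like Yannakakis's protocol for the clique versus independent set problem \cite{Yannakakis}. In that setting halving was shown to be nearly optimal by Balodis, Ben-David, G\"o\"os, Jain, and Kothari \cite{BBGJK}, following G\"o\"os \cite{Goos}. They obtain graphs of chromatic number $\exp((\log k)^{2-o(1)})$ whose edges are partitioned into $k$ complete bipartite graphs. By the Graham--Pollak theorem \cite{GP}, those graphs have no clique on more than $k+1$ vertices, whereas a tournament code must compare every pair of its words. For complete graphs, Shigeta and Amano \cite{SA} reach $k^{2-o(1)}$ vertices with $k$ oriented complete bipartite graphs under a different condition, which allows an edge to be covered once in each direction.

Our vertices are matrices over a finite field, and each pair is oriented by comparing a single \emph{pivot row}. The obvious choice of pivot is the first row where the two matrices differ, but to verify that choice one must specify all earlier rows. We choose the pivot so that it can be verified from one value of each earlier row, the pivot row itself, and a few further values. Two ingredients are borrowed. One is the comparison of polynomials by evaluation, as in Reed--Solomon codes \cite{RS}. The other is the general pattern of one long witness together with short refutations of its competitors, which is familiar from certificate complexity, for instance from \cite{BBGJK}.

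Section~\ref{sec:background} translates tournament codes into rectangle covers and recalls the upper bound. In Section~\ref{sec:pivot}, we define the pivot row and our tournament. Section~\ref{sec:cover} covers its arcs by rectangles, which proves Theorem~\ref{thm:explicit}. In Section~\ref{sec:asymptotics}, we deduce Theorem~\ref{thm:main} and its corollaries and state an open problem.

\section{Background on Rectangle Covers}
\label{sec:background}

This section fixes terminology and collects some standard facts, with proofs. Let $V$ be a finite set. A \emph{tournament} on $V$ is a relation $A \subset V \times V$ which contains no pair $(u,u)$ and contains exactly one of $(u,v)$ and $(v,u)$ whenever $u \neq v$. The elements of $A$ are its \emph{arcs}.

\begin{defn}
  A \emph{rectangle} is a set $S \times T$ with $S, T \subset V$. The \emph{cover number} $\cov(R)$ of a relation $R \subset V \times V$ is the least number of rectangles whose union is exactly $R$. The rectangles may overlap.
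\end{defn}

\noindent Thus $\cov(R)$ is the Boolean rank of the $0,1$-matrix of $R$. The intersection of two rectangles is a rectangle, so
\begin{align}
  \label{eq:calculus}
  \begin{split}
  \cov(R \cup R') &\leq \cov(R) + \cov(R'), \\
  \cov(R \cap R') &\leq \cov(R)\cov(R').
  \end{split}
\end{align}

\begin{lem}
  \label{lem:equivalence}
  We have $t(k) \geq N$ if and only if some tournament $A$ on $N$ vertices has $\cov(A) \leq k$.
\end{lem}

\begin{proof}
  Any subset of a tournament code is a tournament code. On a tournament code of length $k$, the relation $\to$ is a tournament, and it is the union over $1 \leq r \leq k$ of the rectangles $\{x : x_r = 0\} \times \{y : y_r = 1\}$.

  Conversely, let $A = \bigcup_{r=1}^k S_r \times T_r$ be a tournament on $V$. We may take $S_r = T_r = \varnothing$ whenever $S_r \times T_r$ is empty. Since $A$ has no loops, $S_r \cap T_r = \varnothing$ for all $r$. For $u \in V$, let $x(u)$ be the word whose $r$-th letter is $0$ if $u \in S_r$, is $1$ if $u \in T_r$, and is $*$ otherwise. Then $x(u) \to x(v)$ if and only if $(u,v) \in A$. As $x \to x$ never holds, the words $x(u)$ are distinct, and they form a tournament code.
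\end{proof}

For completeness, we include the halving argument behind the upper bound of \cite{TGG}.

\begin{prop}
  \label{prop:upper}
  For all $k \geq 1$, we have $t(k) \leq (k+1)^{1 + \log_2 k}$.
\end{prop}

\begin{proof}
  Let $A = \bigcup_{r=1}^k S_r \times T_r$ be a tournament on $V$. For any $r$ and $s$, one of $S_r \cap T_s$ and $T_r \cap S_s$ is empty. Indeed, if $u$ were in the first and $v$ in the second, then both $(u,v)$ and $(v,u)$ would lie in $A$.

  Hence, for each $r$, either $S_r$ meets at most $k/2$ of the sets $T_s$, or $T_r$ meets at most $k/2$ of the sets $S_s$. Let $G_r \coloneqq S_r$ in the first case and $G_r \coloneqq T_r$ otherwise. The tournament induced on $G_r$ has cover number at most $k/2$, so $|G_r| \leq t(\lfloor k/2 \rfloor)$ by Lemma~\ref{lem:equivalence}. Every arc has an endpoint in some $G_r$, so at most one vertex lies in no $G_r$. Therefore
  \[ t(k) \leq 1 + k\,t(\lfloor k/2 \rfloor) \leq (k+1)\,t(\lfloor k/2 \rfloor). \]
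  Iterating and using $t(0) = 1$ gives the result.
\end{proof}

\section{Active Cells and the Pivot Row}
\label{sec:pivot}

We now define the tournament used to prove Theorem~\ref{thm:explicit}.

\begin{nota}
  \label{not:setup}
  Fix positive integers $m$ and $d$ and a prime power $q \geq md$. A \emph{cell} is a pair $c = (i,j)$ with $1 \leq i \leq m$ and $1 \leq j \leq d$, and we say that it lies in \emph{row} $i$. Choose pairwise distinct elements $\alpha_c \in \bF_q$, one for each of the $md$ cells. Also fix a total order $\prec$ on $\bF_q^d$.

  Let $V$ be the set of $m \times d$ matrices over $\bF_q$. For $u \in V$, write $u_i \in \bF_q^d$ for its $i$-th row and $u[c]$ for its entry in cell $c$. We regard each $f = (f_1, \ldots, f_d) \in \bF_q^d$ as the polynomial
  \[ f(z) \coloneqq f_1 + f_2 z + \cdots + f_d z^{d-1}. \]
\end{nota}

\begin{defn}
  \label{def:active}
  Let $u, v \in V$. A cell $c$ in row $i$ is \emph{active} for $(u,v)$ if
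  \[ u[c] \neq v[c] \qquad \text{and} \qquad u_\ell(\alpha_c) = v_\ell(\alpha_c) \text{ for all } \ell < i. \]
  Otherwise $c$ is \emph{inactive} for $(u,v)$.
\end{defn}

In words, the two matrices differ at $c$, while their earlier rows cannot be told apart by evaluation at $\alpha_c$.

\begin{lem}
  \label{lem:exists}
  The pairs $(u,v)$ and $(v,u)$ have the same active cells. There is at least one active cell if and only if $u \neq v$.
\end{lem}

\begin{proof}
  Definition~\ref{def:active} is symmetric in $u$ and $v$, and no cell is active when $u = v$. If $u \neq v$, let $i$ be least with $u_i \neq v_i$. Every cell $c$ in row $i$ with $u[c] \neq v[c]$ is then active.
\end{proof}

\begin{defn}
  \label{def:tournament}
  For distinct $u, v \in V$, the \emph{pivot row} $p(u,v)$ is the largest $i$ such that row $i$ contains an active cell for $(u,v)$. Set
  \[ A \coloneqq \{(u,v) \in V \times V : u \neq v \text{ and } u_{p(u,v)} \prec v_{p(u,v)}\}. \]
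\end{defn}

\begin{lem}
  \label{lem:tournament}
  The relation $A$ is a tournament on $q^{md}$ vertices.
\end{lem}

\begin{proof}
  Let $u \neq v$. By Lemma~\ref{lem:exists}, $p \coloneqq p(u,v)$ is defined and equals $p(v,u)$. Row $p$ contains an active cell, so $u_p \neq v_p$. Hence exactly one of $u_p \prec v_p$ and $v_p \prec u_p$ holds.
\end{proof}

\begin{ex}
  \label{ex:pivot}
  Take $m = 3$, $d = 2$, $q = 7$, and let $\prec$ be the lexicographic order with $0 < 1 < \cdots < 6$. Let $u$ be the zero matrix, and let
  \[
    (\alpha_c) = \begin{pmatrix} 1 & 2 \\ 3 & 4 \\ 5 & 6 \end{pmatrix},
    \qquad
    v = \begin{pmatrix} 4 & 1 \\ 2 & 1 \\ 1 & 1 \end{pmatrix}.
  \]
  Both cells in row $1$ are active. The only root of $v_1(z) = 4+z$ is $3 = \alpha_{(2,1)}$, so the only other active cell is $(2,1)$. Thus $p(u,v) = 2$. Since $(0,0) \prec (2,1)$, we have $(u,v) \in A$.
\end{ex}

\section{Covering the Arcs}
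\label{sec:cover}

In this section we bound $\cov(A)$, keeping Notation~\ref{not:setup}. To verify that $p$ is the pivot row, we need one active cell in row $p$, and we need every cell in a later row to be inactive. We first bound the cost of such a statement about a single cell. We then show that the contents of row $p$ already dispose of all but $d-1$ of the later cells.

\subsection{Conditions on a Single Cell}

For a cell $c$ in row $i$, let
\begin{align*}
  \Agr_c &\coloneqq \{(u,v) \in V \times V : u_\ell(\alpha_c) = v_\ell(\alpha_c) \text{ for all } \ell < i\}, \\
  \Inact_c &\coloneqq \{(u,v) \in V \times V : c \text{ is inactive for } (u,v)\}.
\end{align*}

\begin{lem}
  \label{lem:cell}
  For every cell $c$, we have $\cov(\Agr_c) \leq q^{m-1}$ and $\cov(\Inact_c) \leq mq$.
\end{lem}

\begin{proof}
  Suppose $c$ lies in row $i$. For $a \in \bF_q^{i-1}$, let
  \[ V_a \coloneqq \{u \in V : u_\ell(\alpha_c) = a_\ell \text{ for all } \ell < i\}. \]
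  Then $\Agr_c$ is the union of the $q^{i-1} \leq q^{m-1}$ rectangles $V_a \times V_a$.

  The cell $c$ is inactive for $(u,v)$ if and only if $u[c] = v[c]$, or $u_\ell(\alpha_c) \neq v_\ell(\alpha_c)$ for some $\ell < i$. Hence $\Inact_c$ is the union of the rectangles
  \begin{align*}
    &\{u : u[c] = a\} \times \{v : v[c] = a\} && (a \in \bF_q), \\
    &\{u : u_\ell(\alpha_c) = a\} \times \{v : v_\ell(\alpha_c) \neq a\} && (a \in \bF_q,\ 1 \leq \ell < i).
  \end{align*}
  There are $q + (i-1)q \leq mq$ of these.
\end{proof}

\subsection{Exceptional Cells}

\begin{defn}
  For $1 \leq p \leq m$ and distinct $f, g \in \bF_q^d$, define the rectangle
  \[ \Row_{p,f,g} \coloneqq \{u \in V : u_p = f\} \times \{v \in V : v_p = g\} \]
  and the set of \emph{exceptional cells}
  \[ E_{p,f,g} \coloneqq \{c = (i,j) : i > p \text{ and } f(\alpha_c) = g(\alpha_c)\}. \]
\end{defn}

\begin{lem}
  \label{lem:exceptional}
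  Let $1 \leq p \leq m$ and let $f, g \in \bF_q^d$ be distinct.
  \begin{enumerate}
    \item[(i)] We have $|E_{p,f,g}| \leq d-1$.
    \item[(ii)] If $c$ lies in a row $i > p$ and $c \notin E_{p,f,g}$, then $\Row_{p,f,g} \subset \Inact_c$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For (i), the polynomial $f-g$ is non-zero of degree at most $d-1$, and the points $\alpha_c$ are pairwise distinct. For (ii), if $(u,v) \in \Row_{p,f,g}$, then
  \[ u_p(\alpha_c) = f(\alpha_c) \neq g(\alpha_c) = v_p(\alpha_c). \]
  Since $p < i$, the cell $c$ is inactive for $(u,v)$.
\end{proof}

\begin{prop}
  \label{prop:decomposition}
  We have
  \begin{equation}
    \label{eq:decomposition}
    A = \bigcup_{(p,j,f,g)} \Bigg( \Row_{p,f,g} \cap \Agr_{(p,j)} \cap \bigcap_{c \in E_{p,f,g}} \Inact_c \Bigg),
  \end{equation}
  where the union is over all cells $(p,j)$ and all $f, g \in \bF_q^d$ with $f \prec g$ and $f_j \neq g_j$. An empty intersection is understood to be $V \times V$.
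\end{prop}

\begin{proof}
  Suppose $(u,v) \in A$. Let $p \coloneqq p(u,v)$, $f \coloneqq u_p$, and $g \coloneqq v_p$, so that $f \prec g$ and $(u,v) \in \Row_{p,f,g}$. Choose an active cell $(p,j)$. Then $f_j \neq g_j$ and $(u,v) \in \Agr_{(p,j)}$. By maximality of $p$, every cell of $E_{p,f,g}$ is inactive. Thus $(u,v)$ lies in the term indexed by $(p,j,f,g)$.

  Conversely, suppose $(u,v)$ lies in the term indexed by $(p,j,f,g)$. The entries of $u$ and $v$ in cell $(p,j)$ are $f_j$ and $g_j$, which differ, and $(u,v) \in \Agr_{(p,j)}$. Hence $u \neq v$ and $(p,j)$ is active. Now let $c$ be any cell in a row $i > p$. If $c \in E_{p,f,g}$, then $c$ is inactive by assumption, and otherwise $c$ is inactive by Lemma~\ref{lem:exceptional}(ii). Therefore $p(u,v) = p$. Since $u_p = f \prec g = v_p$, we have $(u,v) \in A$.
\end{proof}

\begin{ex}
  In Example~\ref{ex:pivot}, we have $p = 2$, $j = 1$, $f(z) = 0$, and $g(z) = 2+z$. The root of $g$ is $5 = \alpha_{(3,1)}$, so $(3,1)$ is the only exceptional cell. It is inactive because $u_1(5) \neq v_1(5)$. Accordingly, $(u,v)$ lies in the rectangle $S \times T \subset A$ given by
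  \begin{align*}
    S &= \{x \in V : x_2 = (0,0),\ x_1(3) = 0,\ x_1(5) = 0\}, \\
    T &= \{y \in V : y_2 = (2,1),\ y_1(3) = 0,\ y_1(5) \neq 0\}.
  \end{align*}
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
  The union \eqref{eq:decomposition} has at most $md\,q^{2d}$ terms. By \eqref{eq:calculus}, Lemma~\ref{lem:cell}, and Lemma~\ref{lem:exceptional}(i), each term has cover number at most $q^{m-1}(mq)^{d-1}$. Hence
  \[ \cov(A) \leq md\,q^{2d} \cdot q^{m-1}(mq)^{d-1} = d\,m^d\,q^{m+3d-2}. \]
  Lemmas~\ref{lem:tournament} and~\ref{lem:equivalence} now give the required code.
\end{proof}

\begin{rem}
  We never used the transitivity of $\prec$, so it may be replaced by any tournament on $\bF_q^d$. When $q$ is odd, that tournament may be chosen invariant under translation. The active cells for $(u,v)$ depend only on $v-u$, so $A$ is then a Cayley tournament on the additive group of $V$. In particular, the bound of Theorem~\ref{thm:explicit} for odd $q$ holds with a vertex-transitive tournament.
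\end{rem}

\section{Asymptotics and Consequences}
\label{sec:asymptotics}

It remains to choose the parameters in Theorem~\ref{thm:explicit}. Note that $t(k)$ is weakly increasing, since a $*$ may be appended to every word of a code.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $k$ be large, and put $L \coloneqq \log k$ and $\lambda \coloneqq \log L$. Set
  \[ d \coloneqq \left\lfloor \frac{L}{14\lambda} \right\rfloor, \qquad m \coloneqq \left\lceil \frac{7d}{2} \right\rceil. \]
  By Bertrand's postulate, there is a prime $q$ with $md \leq q \leq 2md$. We have $d \leq m \leq 4d \leq L$ and $q \leq 8d^2 \leq L^2$. Since $2m \leq 7d+1$,
  \[
    \log\left(d\,m^d\,q^{m+3d-2}\right) \leq \lambda + d\lambda + 2(m+3d-2)\lambda \leq 14d\lambda \leq L.
  \]
  The code of Theorem~\ref{thm:explicit} therefore has length at most $k$. Using $q \geq d^2$ and $\log d = (1-o(1))\lambda$, we obtain
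  \[
    \log t(k) \geq md\log q \geq 7d^2\log d = \left(\frac{1}{28} - o(1)\right)\frac{L^2}{\lambda}.
  \]
  Together with Proposition~\ref{prop:upper}, this gives $\log t(k) = (\log k)^{2-o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
  By Lemma~\ref{lem:equivalence}, $b(N)$ is the least $k$ with $t(k) \geq N$. Proposition~\ref{prop:upper} gives
  \[ \log N \leq \left(\frac{1}{\log 2} + o(1)\right)(\log b(N))^2, \]
  and the lower bound follows since $\sqrt{\log 2} > 4/5$. For the upper bound, let $k \coloneqq \lfloor \exp(4\sqrt{\log N\log\log N}) \rfloor$. Then $\log\log k = (\frac12 + o(1))\log\log N$, so Theorem~\ref{thm:main} gives $\log t(k) \geq (\frac87 - o(1))\log N$. Hence $t(k) \geq N$ for large $N$.
\end{proof}

Recall that a set of words of length $n$ is \emph{comma-free} if none of its words occurs in a concatenation of two of its words at an offset strictly between $0$ and $n$. The next proof runs the reduction of \cite{TGG} in reverse.

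\begin{proof}[Proof of Corollary~\ref{cor:commafree}]
  Take $0 < c < 1/28$. For large $k$, Theorem~\ref{thm:main} and Lemma~\ref{lem:equivalence} give a tournament $\bigcup_{r=1}^k S_r \times T_r$ on $V$. For each arc $(u,v)$, choose one index $r = r(u,v)$ with $(u,v) \in S_r \times T_r$, and let
  \[ w(u,v) \coloneqq 0^{r-1}\,u\,0^{k-1}\,v\,0^{k-r}. \]
  These words include all the required rotations. We check that they form a comma-free code.

  Write $r = r(u,v)$ and $r' = r(u',v')$. The non-zero letters of $w(u,v)\,w(u',v')$ are $u, v, u', v'$, in positions $r$, $k+r$, $2k+r'$, $3k+r'$. A codeword occurring in this concatenation contains exactly two of them, and these two are consecutive in the list and at distance $k$. If they are $u,v$, then the codeword is $w(u,v)$, and the position of $u$ forces offset $0$. If they are $u',v'$, then likewise the offset is $2k$. If they are $v,u'$, then $r = r'$, so $(u',v) \in S_r \times T_r$ is an arc. In that case $(v,u')$ is not an arc, and no codeword has the non-zero letters $v,u'$ in this order.
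\end{proof}

Our bounds do not determine $\log t(k)$ up to a constant factor.

\begin{prob}
  \label{prob:gap}
  Determine the order of $\log t(k)$, which lies between $(\log k)^2/\log\log k$ and $(\log k)^2$.
\end{prob}

\end{document}
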